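\documentclass[a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}

\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\TC}{\mathcal{TC}}
\newcommand{\ten}{{\textstyle\bigotimes}}
\newcommand{\cl}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title{A short proof of the finiteness theorem for operad groups}
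\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Thumann's theorem that planar, symmetric and braided operad groups are of type $F_\infty$ under suitable finiteness conditions on the operad. The descending links are treated by a single induction, based on cutting a word into shorter words. No arc complexes are needed. The proof also weakens one hypothesis: the automorphism groups of the colors have to be of type $F_\infty$, but their subgroups do not.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A group is of type $F_s$ if it has a classifying space with finite $s$-skeleton, and of type $F_\infty$ if this holds for every $s$. Brown and Geoghegan \cite{BG} established the latter property for Thompson's group $F$, and Brown \cite{Bro} did so for $T$ and $V$. Many relatives followed, among them Stein's groups of piecewise linear homeomorphisms \cite{Ste}, the higher dimensional groups $nV$ \cite{FMWZ} and the braided group $BV$ \cite{BFMWZ}. In each case the group acts on a contractible complex with a height function, and most of the work goes into showing that the descending links are highly connected.

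Thumann \cite{Thu} united these results in one theorem about operad groups. His analysis of a descending link has three layers. The innermost one, the core, is identified with a complex of arcs in $\RR$, $\RR^2$ or $\RR^3$. The connectivity of these complexes is proved case by case, in the plane by a surgery argument adapted from \cite{BFMWZ}. A Morse argument with several further cases leads from the core to the corona, and another one from the corona to the whole link. As far as we know, this has remained the only proof of the full statement. Witzel's criterion for Ore categories \cite{Wit} takes the connectivity of the links as a hypothesis, and its braided applications rely on \cite{BFMWZ}. Other work on braided groups, such as \cite{SW,Spa}, also uses complexes of arcs or disks. The frameworks in \cite{Far,FH,Li} concern groups of locally defined bijections and do not treat braided operads.

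The purpose of this article is to replace all three layers by one induction. The descending link of a word $X$ consists of the ways of merging letters of $X$. We compare it with the complex of all ways of cutting $X$ into pieces. This second complex does not depend on the operations of the operad, and it is highly connected by general position. The comparison rests on two observations. The splittings compatible with a given merging $X\to Y$ are just the splittings of $Y$. The mergings compatible with a given splitting form the join of the descending links of the pieces, and the pieces are shorter than $X$.

Several ingredients are borrowed. The poset on which the group acts and its filtration are those of \cite{Bro,Thu}. The contraction of long intervals is Stein's \cite{Ste}, and it also appears in \cite{Thu}. The finite index argument for isotropy groups is familiar, see \cite{Wit}. Our splitting complex is the Coxeter complex in the symmetric case and Deligne's complex \cite{Del} in the braided case, so its high connectivity is classical. We prove the variant we need directly, sorting points by their real parts as in \cite{FoN}. Splitting complexes of monoidal groupoids are used for homological stability in \cite{GKRW}. Comparing two posets inside the cylinder of a relation is a technique from \cite{Bar,FM}, related to the nerve theorem of \cite{KL}. What we believe to be new is the use of splittings to control descending links, that is, Proposition \ref{prop:link} and its proof.

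\subsection{Structure of the article}

Section \ref{sec:prelim} lists the standard facts about posets that we use. In Section \ref{sec:operads} we recall operad groups, introduce splittings and prove the two observations above. Section \ref{sec:main} contains the proof of the following

\begin{thm*}
Consider a color-tame planar, symmetric or braided operad with transformations which is of finite type, has finitely many colors and satisfies the cancellative calculus of fractions. If the automorphism group of each color is of type $F_\infty$, then so are all the associated operad groups.
\end{thm*}

The definitions are taken from \cite{Thu}, but the proof uses no result of that paper. The only non-elementary facts about braids that we quote are the classical ones on configuration spaces from \cite{FaN,FoN}.

\subsection{Notation and conventions}

Arrows of a category are composed from left to right, so $fg$ means first $f$, then $g$. Maps of posets and spaces are written on the left of their arguments. The length of a word $X$ is $|X|$. Topological statements about a poset refer to its order complex, and a simplicial complex is identified with its poset of simplices.

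\section{Preliminaries on posets}\label{sec:prelim}

\subsection{Connectivity and joins}

Every space counts as $(-2)$-connected, and $(-1)$-connected means non-empty. We put
\[\kappa(Z):=\sup\{k\geq 0\mid Z\text{ is }(k-2)\text{-connected}\}.\]
Thus $\kappa(S^{k-1})=k$ for $k\geq0$, where $S^{-1}=\emptyset$, and $\kappa(Z)=\infty$ for contractible $Z$. With this normalization, the usual estimate for joins of complexes \cite[Lemma 2.3]{Mil} reads
\begin{equation}\label{eq:join}
\kappa(A*B)\geq\kappa(A)+\kappa(B).
\end{equation}

A non-empty directed poset is contractible. Two order preserving maps $\varphi,\psi$ with $\varphi\leq\psi$ pointwise are homotopic \cite[1.3]{Qui}. If each of the posets $M_0,\ldots,M_r$ has a greatest element, written $1$, then \cite[Proposition 1.9]{Qui} gives a homeomorphism
\begin{equation}\label{eq:product}
(M_0\times\cdots\times M_r)\setminus\{(1,\ldots,1)\}\;\cong\;(M_0\setminus\{1\})*\cdots*(M_r\setminus\{1\}).
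\end{equation}

\subsection{The Morse method for posets}

Let $Q_0$ be a subposet of $Q$. A \emph{Morse function} for $(Q,Q_0)$ is a map $Q\setminus Q_0\to\NN$ which takes different values on any two distinct comparable elements. The \emph{descending link} of $x\in Q\setminus Q_0$ consists of the elements comparable with $x$ which lie in $Q_0$ or have a smaller value than $x$. We use the Morse lemma of \cite{BB} in the following form.

\begin{lem}\label{lem:morse}
Let $q>0$ be a real number, and suppose that every descending link has $\kappa\geq q$. Then $\kappa(Q_0)\geq q$ if and only if $\kappa(Q)\geq q$.
\end{lem}
\begin{proof}
Put $k=\lceil q\rceil-2$. We obtain $Q$ from $Q_0$ by coning off the descending links, one value at a time. They are $k$-connected, so the pair $(Q,Q_0)$ is $(k+1)$-connected.
\end{proof}

\section{Operad groups}\label{sec:operads}

\subsection{Basic definitions}

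Let $G_n$ be the trivial group in the planar case, the symmetric group $S_n$ in the symmetric case and the braid group $B_n$ in the braided case. We call its elements \emph{braids} in all three cases. Juxtaposition of braids is written $\otimes$. The factors of a juxtaposition can be recovered by deleting strands, so the map $G_{n_0}\times\cdots\times G_{n_r}\to G_{n_0+\cdots+n_r}$ is injective.

An operad $\calO$ has a set of colors and a set of operations. Each operation $\theta$ has one output color and a word of input colors, whose length $\deg\theta$ is at least $1$, as in \cite{Thu}. Operations can be plugged into inputs of matching color. This composition is associative and unital, and it is equivariant for a given action of $G_n$ on the operations of degree $n$.

The \emph{category of operators} $\calS=\calS(\calO)$ is a strict monoidal category whose objects are the words in the colors. An arrow $X\to c_1\cdots c_k$ is an expression $\beta(\theta_1\otimes\cdots\otimes\theta_k)$, where $\theta_j$ is an operation with output $c_j$ and $\beta\in G_{|X|}$ rearranges $X$ into the concatenation of the input words. Such expressions are identified according to the rule
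\begin{equation}\label{eq:rule}
\beta(\ten\theta_j)=\beta'(\ten\theta'_j)\iff
\beta'=\beta(\ten\rho_j)\text{ and }\theta_j=\rho_j\theta'_j\text{ for some braids }\rho_j.
\end{equation}
Composition is determined by that of braids, that of $\calO$, and the formula
\begin{equation}\label{eq:cable}
(\theta_1\otimes\cdots\otimes\theta_k)\,\delta=\bar\delta\,(\theta_{j_1}\otimes\cdots\otimes\theta_{j_k})\qquad(\delta\in G_k).
\end{equation}
Here the strand of $\delta$ ending at position $i$ starts at position $j_i$, and $\bar\delta$ arises from $\delta$ by turning the strand starting at $j$ into a cable of $\deg\theta_j$ parallel strands. Note that operations are the same as arrows whose codomain is a single color.

The fundamental groupoid $\pi_1(\calS)$ is obtained by inverting all arrows of $\calS$. Its automorphism group at $X$ is the \emph{operad group} $\pi_1(\calO,X)$.

The rule \eqref{eq:rule} extends from letters to subwords:

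\begin{lem}\label{lem:factor}
Let $Y_0,\ldots,Y_r$ be words. Every arrow with codomain $Y_0\cdots Y_r$ has the form $\beta(\ten f_i)$, where $\beta$ is a braid and $f_i$ has codomain $Y_i$. If $\beta'(\ten f'_i)$ is a second such expression for it, then $\beta'=\beta(\ten\rho_i)$ and $f_i=\rho_if'_i$ for some braids $\rho_i$. In particular, $\beta=\beta'$ implies $f_i=f'_i$.
\end{lem}
\begin{proof}
For existence, group the operations according to their outputs. For the second claim, write $f_i=\beta_i\Theta_i$ and $f'_i=\beta'_i\Theta'_i$ with tensor products of operations $\Theta_i,\Theta'_i$. By \eqref{eq:rule} there are braids $\lambda_i$ with $\Theta_i=\lambda_i\Theta'_i$ and $\beta'(\ten\beta'_i)=\beta(\ten\beta_i\lambda_i)$. Take $\rho_i=\beta_i\lambda_i(\beta'_i)^{-1}$.
\end{proof}

\subsection{Splittings}

Let $X$ be a word of length $n$ and let $J\subset\{1,\ldots,n-1\}$ have $r\geq1$ elements. Cutting after the positions in $J$ divides $\{1,\ldots,n\}$ into intervals of lengths $n_0,\ldots,n_r$. Write $G_J$ for the subgroup $G_{n_0}\times\cdots\times G_{n_r}$ of $G_n$.

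\begin{defi}
A \emph{splitting} of $X$ of type $J$ is a pair $(J,\beta G_J)$ with $\beta\in G_n$. We view a representative $\beta$ as an arrow $X\to X_0\cdots X_r$ with $|X_i|=n_i$ and call the words $X_i$ its \emph{pieces}. The \emph{faces} of the splitting are the pairs $(J',\beta G_{J'})$ with $\emptyset\neq J'\subset J$. A splitting with two pieces is a \emph{cut}.
\end{defi}

If a braid $\beta\otimes\beta'$ also decomposes at a position inside $\beta'$, then deleting the strands of $\beta$ shows that $\beta'$ decomposes there. By induction, $G_J=\bigcap_{j\in J}G_{\{j\}}$. Hence a splitting is determined by the $r$ cuts among its faces, and the splittings of $X$ form a simplicial complex $\calD(X)$ whose vertices are the cuts.

Let $f\colon X\to Y$ be an arrow and let $\tau\in\calD(Y)$ be represented by $\delta\colon Y\to Y_0\cdots Y_r$. Using Lemma \ref{lem:factor}, write
\begin{equation}\label{eq:pull}
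f\delta=\beta(f_0\otimes\cdots\otimes f_r),\qquad f_i\colon X_i\to Y_i,
\end{equation}
and let $f^*\tau\in\calD(X)$ be the splitting represented by $\beta\colon X\to X_0\cdots X_r$. By the same lemma, it does not depend on the chosen expression. A change of the representative $\delta$ or $\beta$ can be absorbed into the $f_i$. So $f^*\tau$ is well defined, and an equation \eqref{eq:pull} holds for \emph{any} representatives of $\tau$ and $f^*\tau$.

In the planar case, for example, $\calD(X)$ is the simplex spanned by the gaps between the letters of $X$, and $\im f^*$ is spanned by the gaps which no operation of $f$ straddles.

\begin{lem}\label{lem:embed}
The map $f^*\colon\calD(Y)\to\calD(X)$ is a simplicial embedding which does not decrease the lengths of pieces. Moreover, $\id^*=\id$ and $(fg)^*=f^*\circ g^*$.
\end{lem}
\begin{proof}
Everything except injectivity is read off from \eqref{eq:pull}. In particular, $f^*$ is bijective if $f$ is invertible, so we may assume $f=\theta_1\otimes\cdots\otimes\theta_k$. If $\delta$ represents $\tau$, then by \eqref{eq:cable} the representatives of $f^*\tau$ are the braids $\bar\delta(\ten\rho_i)$. Given any of them, keep only the strands starting at the first input of some $\theta_j$, and remember in which piece each of them ends. The result has the form $\delta(\ten\rho'_i)$ and represents $\tau$. Thus $f^*\tau$ determines $\tau$.
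\end{proof}

\subsection{Fractions and cancellation}

\begin{defi}\label{def:fractions}
The operad $\calO$ satisfies the \emph{cancellative calculus of fractions} if the following holds for all operations $h,h'$ with the same codomain.
\begin{itemize}
\item[i)] There are arrows $g,g'$ with $gh=g'h'$.
\item[ii)] For arrows $g,g'$, the equation $gh=g'h$ implies $g=g'$.
\item[iii)] For an arrow $g$, the equation $gh=gh'$ implies $h=h'$.
\end{itemize}
\end{defi}

These are the conditions of square filling, right cancellativity and left cancellativity of \cite{Thu}, written in terms of $\calS$. The equalization condition listed there follows from ii).

\begin{lem}\label{lem:ore}
If i), ii) and iii) hold for operations, then they hold for all arrows $h,h'$ with the same codomain.
\end{lem}
\begin{proof}
We may assume that the codomain has at least two letters. Write $h=\beta(\ten\theta_j)$ and $h'=\beta'(\ten\theta'_j)$.

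i) Choose $g_j,g'_j$ with $g_j\theta_j=g'_j\theta'_j$, and take $g=(\ten g_j)\beta^{-1}$ and $g'=(\ten g'_j)(\beta')^{-1}$.

ii) Write $g\beta=\alpha(\ten g_j)$ and $g'\beta=\alpha'(\ten g'_j)$, where $g_j$ and $g'_j$ end at the domain of $\theta_j$. Lemma \ref{lem:factor} gives $\alpha'=\alpha(\ten\rho_j)$ and $g_j\theta_j=\rho_jg'_j\theta_j$. Hence $g_j=\rho_jg'_j$, and so $g=g'$.

iii) Let $\tau$ be the splitting of the codomain into its letters, represented by the identity. As $g^*$ is injective, $h^*\tau=h'^*\tau$. So we may assume that $\beta=\beta'$ and that $\theta_j,\theta'_j$ have the same domain. With $g_j$ as in ii), Lemma \ref{lem:factor} gives $g_j\theta_j=g_j\theta'_j$, and so $\theta_j=\theta'_j$.
\end{proof}

In this situation, the classical calculus of fractions \cite[Chapter I]{GZ} shows that $\calS$ embeds into $\pi_1(\calS)$ and that every arrow of $\pi_1(\calS)$ has the form $f^{-1}g$ with $f,g$ in $\calS$.

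\subsection{Transformations and mergings}

The colors and the operations of degree $1$ form a category $\calI(\calO)$. From now on, $\calO$ is an \emph{operad with transformations}, which means that $\calI(\calO)$ is a groupoid. An arrow $X\to Y$ of $\calS$ satisfies $|X|\geq|Y|$, with equality exactly when it is invertible. Invertible arrows are called \emph{transformations}.

Let $\calM(X)$ be the set of classes $[f]$ of arrows with domain $X$, where $[ft]=[f]$ for every transformation $t$. These are the mergings of the introduction. They are partially ordered by $[fh]\leq[f]$, and $[\id_X]$ is the greatest element. Put
\[\calL(X):=\calM(X)\setminus\{[\id_X]\}.\]
By Lemma \ref{lem:embed}, the subcomplex $\im f^*$ of $\calD(X)$ depends only on $[f]$, and $[g]\leq[f]$ implies $\im g^*\subset\im f^*$.

\begin{lem}\label{lem:pieces}
Let $\sigma\in\calD(X)$ be represented by $\beta\colon X\to X_0\cdots X_r$. Then the poset
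\[\calL_\sigma:=\{[f]\in\calL(X)\mid\sigma\in\im f^*\}\]
is homeomorphic to $\calL(X_0)*\cdots*\calL(X_r)$.
\end{lem}
\begin{proof}
Consider the order preserving map
\[\calM(X_0)\times\cdots\times\calM(X_r)\to\calM(X),\qquad([f_i])_i\mapsto[\beta(\ten f_i)].\]
By \eqref{eq:pull}, its image is $\calL_\sigma\cup\{[\id_X]\}$. We show that it reflects the order. It is then an isomorphism onto its image, and \eqref{eq:product} applies.

Let $f=\beta(\ten f_i)$ and $g=\beta(\ten g_i)$ with $f_i\colon X_i\to Y_i$ and $g_i\colon X_i\to Z_i$, and suppose that $g=fh$. Let $\tau_Y$ and $\tau_Z$ be the splittings of $Y_0\cdots Y_r$ and $Z_0\cdots Z_r$ into the indicated pieces, represented by identities. Then $f^*\tau_Y=\sigma=g^*\tau_Z=f^*(h^*\tau_Z)$, so $\tau_Y=h^*\tau_Z$ by Lemma \ref{lem:embed}. This means that $h=\ten h_i$ with $h_i\colon Y_i\to Z_i$. Now Lemma \ref{lem:factor} gives $g_i=f_ih_i$.
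\end{proof}

\subsection{Operads of finite type}

Dually, let $\TC(Y)$ be the set of \emph{transformation classes} $\cl h$ of arrows with codomain $Y$, where $\cl{th}=\cl h$ for every transformation $t$. It is partially ordered by $\cl h\leq\cl{gh}$, and $\cl{\id_Y}$ is the least element. The degree of $\cl h$ is the length of the domain of $h$. The tensor product gives an isomorphism of posets
\begin{equation}\label{eq:tc}
\TC(c_1)\times\cdots\times\TC(c_k)\cong\TC(c_1\cdots c_k).
\end{equation}
Indeed, this map is onto and order preserving. If $\ten\theta'_j=g(\ten\theta_j)$, write $g=\beta(\ten g_j)$. Then Lemma \ref{lem:factor} yields $\cl{\theta'_j}=\cl{g_j\theta_j}\geq\cl{\theta_j}$, so the map also reflects the order.

In \cite{Thu}, the operad $\calO$ is said to be of \emph{finite type} if its set $E$ of \emph{elementary} classes is finite. By definition, $E$ is the smallest set of classes of operations of degree at least $2$ with the following property, which is all we use:
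\begin{quote}
For every class $z$ of operations of degree at least $2$, the set of all $x\in E$ with $x\leq z$ has a greatest element $e(z)$.
\end{quote}

\begin{lem}\label{lem:finite}
If $\calO$ is of finite type, then each $\TC(Y)$ has only finitely many elements of any given degree $n$.
\end{lem}
\begin{proof}
By \eqref{eq:tc} it suffices to treat single colors, which we do simultaneously by induction on $n$. For $n=1$ there is one class. Fix a representative of each elementary class. A class of degree $n\geq2$ has the form $\cl{(\psi_1\otimes\cdots\otimes\psi_k)\varepsilon}$, where $\varepsilon$ is one of these finitely many representatives. It is determined by $\varepsilon$ and the classes $\cl{\psi_j}$, and these have degree less than $n$ because $k\geq2$.
\end{proof}

\section{The finiteness theorem}\label{sec:main}

One hypothesis of the theorem remains to be defined.

\begin{defi}
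The operad $\calO$ is \emph{color-tame} if there is an integer $m\geq1$ such that every word $X$ with $|X|\geq m$ is the domain of a non-invertible arrow, that is, $\calL(X)\neq\emptyset$.
\end{defi}

\begin{thm}\label{thm:main}
Suppose that $\calO$ is a color-tame planar, symmetric or braided operad with transformations which is of finite type, has finitely many colors and satisfies the cancellative calculus of fractions. Let $1\leq s\leq\infty$. If the automorphism groups of $\calI(\calO)$ are of type $F_s$, then $\pi_1(\calO,X)$ is of type $F_s$ for every word $X$.
\end{thm}

The case $s=\infty$ contains \cite[Theorem 4.3]{Thu}, where all subgroups of these automorphism groups are required to be of type $F_\infty$ as well. It suffices to treat finite $s$, and for this we use Brown's criterion in its simplest form.

\begin{thm}[{\cite{Bro}, \cite[Theorem 7.3.1]{Geo}}]\label{thm:brown}
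Let a group $\Gamma$ act cellularly on an $(s-1)$-connected CW-complex with finitely many orbits of cells. If the stabilizer of each cell fixes it pointwise and is of type $F_s$, then $\Gamma$ is of type $F_s$.
\end{thm}

We also use that type $F_s$ is preserved by extensions and by passage to subgroups or overgroups of finite index \cite[Section 7.2]{Geo}. For the rest of the article, $\calO$ is as in Theorem \ref{thm:main}. We fix $m$ as in the definition of color-tameness and an upper bound $M\geq1$ for the degrees of the elementary classes.

\subsection{Three types of splitting complexes}

Call a cut \emph{central} if both of its pieces have length at least $m$.

\begin{prop}\label{prop:split}
Let $Y$ be a word of length $n\geq2m$, and let $\calC$ be a full subcomplex of $\calD(Y)$ containing all central cuts. Then $\kappa(\calC)\geq n-2m+1$.
\end{prop}
\begin{proof}
In the planar case, $\calC$ is a non-empty simplex. In the other two cases, we realize $\calC$ as the nerve of a family of open sets in a contractible manifold $\Omega$ with a $G_n$-action.

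In the symmetric case, let $\Omega=\RR^n$ with base point $(1,\ldots,n)$, and let $t_1\leq\cdots\leq t_n$ be the coordinates in increasing order. In the braided case, let $C_n$ be the space of $n$-element subsets of $\CC$, based at $\{1,\ldots,n\}$. It is an aspherical manifold with fundamental group $B_n$ \cite{FaN,FoN}. Let $\Omega$ be its based universal cover, and let $t_1\leq\cdots\leq t_n$ be the real parts of the $n$ points. In both cases, the $t_j$ are continuous $G_n$-invariant functions on $\Omega$. Put
\[\Omega_J:=\{t_j<t_{j+1}\text{ for all }j\in J\}\subset\Omega.\]

We claim that the components of $\Omega_J$ are contractible, that $G_n$ permutes them transitively, and that the component $U_J$ of the base point has stabilizer $G_J$. In the symmetric case this is clear, the components being convex. In the braided case, $\Omega_J$ is the preimage of a subset $C_J\subset C_n$. We can identify $C_J$ with the set of tuples in $C_{n_0}\times\cdots\times C_{n_r}$ in which each configuration lies strictly to the left of the next. Translating the configurations apart horizontally shows that the inclusion of $C_J$ into this product is a homotopy equivalence. So $C_J$ is connected and aspherical, and $\pi_1(C_J)\to B_n$ is juxtaposition, which is injective with image $G_J$. The claim follows by covering theory.

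Thus the components of $\Omega_J$ correspond bijectively to the splittings $\sigma=(J,\beta G_J)$, by $U_\sigma:=\beta U_J$. If $v$ is a vertex of $\sigma$, then $U_\sigma\subset U_v$, and distinct cuts of the same type give disjoint sets. So if a point lies in $U_{v_1}\cap\cdots\cap U_{v_r}$ for distinct cuts $v_i$, then their types are distinct, and the point lies in $U_\sigma$ for a splitting $\sigma$ with vertices $v_1,\ldots,v_r$. This intersection is therefore $U_\sigma$ if the $v_i$ span a simplex $\sigma$, and empty otherwise. By the nerve theorem \cite[Corollary 4G.3]{Hat}, $\calC$ is homotopy equivalent to the open set $W:=\bigcup U_v$, where $v$ runs through the vertices of $\calC$.

Put $d=n-2m+1$. Since $\calC$ contains all central cuts, every point outside $W$ satisfies
\[t_m=t_{m+1}=\cdots=t_{n-m+1}.\]
In the braided case, the $n$ points can be numbered continuously over $\Omega$, and their real parts define a submersion $\Omega\to\RR^n$. In the symmetric case we take the identity. At a point outside $W$, some $d+1$ coordinates of this map agree. Hence $\Omega\setminus W$ lies in a finite union of submanifolds of codimension $d$. Now a map $S^k\to W$ with $-1\leq k\leq d-2$ extends to a map $D^{k+1}\to\Omega$. By transversality, an arbitrarily small homotopy moves the extension off these submanifolds. As $W$ is open, the boundary sphere stays in $W$ during this homotopy. So $W$ is $(d-2)$-connected.
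\end{proof}

\subsection{A contractible poset}

Fix a word $X$ and put $\Gamma=\pi_1(\calO,X)$. Let $\calP$ be the set of classes $[p]$ of arrows $p\colon X\to Y$ of $\pi_1(\calS)$, with $Y$ arbitrary, where $[pt]=[p]$ for every transformation $t$. Order $\calP$ by $[pf]\leq[p]$ for $f$ in $\calS$, and put $\deg[p]=|Y|$. The degree is strictly increasing. The group $\Gamma$ acts by $\gamma[p]=[\gamma p]$, preserving order and degree.

Given $p$ and $p'$, write $p^{-1}p'=f^{-1}g$ with $f,g$ in $\calS$. Then $[pf^{-1}]=[p'g^{-1}]$ lies above both $[p]$ and $[p']$. So $\calP$ is directed, hence contractible. Since $\calS$ embeds into $\pi_1(\calS)$, the map $[f]\mapsto[pf]$ is an isomorphism
\begin{equation}\label{eq:link}
\calL(Y)\cong\calP_{<[p]}.
\end{equation}

\subsection{Isotropy groups and the filtration}

Let $\calP_n$ be the subposet of elements of degree at most $n$.

\begin{lem}\label{lem:action}
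The order complex of $\calP_n$ has finitely many $\Gamma$-orbits of simplices. The stabilizer of each simplex fixes it pointwise and is of type $F_s$.
\end{lem}
\begin{proof}
Let $p\colon X\to Y=c_1\cdots c_k$. The stabilizer of $[p]$ is $p\Aut_\calS(Y)p^{-1}$. The elements of $\Aut_\calS(Y)$ whose braid induces the trivial permutation form a subgroup of finite index. By \eqref{eq:rule} and \eqref{eq:cable}, this subgroup is the direct product of the groups $\Aut_{\calI(\calO)}(c_j)$ and, in the braided case, of the pure braid group. The latter is an iterated extension of finitely generated free groups \cite{FaN}. So vertex stabilizers are of type $F_s$.

Arrows $p$ with the same codomain differ by an element of $\Gamma$, and there are finitely many words of length at most $n$. Hence $\calP_n$ has finitely many orbits of vertices. An element above $[p]$ has the form $[ph^{-1}]$ and is determined by $\cl h\in\TC(Y)$. By Lemma \ref{lem:finite}, only finitely many chains in $\calP_n$ have $[p]$ as their least element. So there are finitely many orbits of chains, and the stabilizer of a chain has finite index in that of its least element. It fixes the chain pointwise because it preserves the order.
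\end{proof}

\subsection{Connectivity of the filtration}

By \eqref{eq:link}, the descending links for the degree function on $\calP$ are the posets $\calL(Y)$. In the next two statements, $X$ is again an arbitrary word.

\subsubsection{Long intervals}

For an arrow $f\colon X\to Y$, let $I(f)$ be the open interval between $[f]$ and $[\id_X]$ in $\calM(X)$.

\begin{lem}\label{lem:interval}
If $|X|>M|Y|$, then $I(f)$ is contractible.
\end{lem}
\begin{proof}
For two factorizations $f=gh=g'h'$ and an arrow $u$, Lemma \ref{lem:ore} shows that $g=g'u$ if and only if $h'=uh$. So $[g]\mapsto\cl h$ identifies $I(f)$ with the open interval between $\cl{\id_Y}$ and $\cl f$ in $\TC(Y)$.

Put $e(z)=z$ for classes of degree $1$, and extend $e$ to $\TC(Y)$ factor by factor using \eqref{eq:tc}. Then $e$ is order preserving, and $\cl{\id_Y}<e(z)\leq z$ whenever $z\neq\cl{\id_Y}$. Moreover $e(\cl f)<\cl f$, since $e(\cl f)$ has degree at most $M|Y|$. Thus the inequalities $z\geq e(z)\leq e(\cl f)$ contract the open interval.
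\end{proof}

\subsubsection{The descending links}

\begin{prop}\label{prop:link}
If $|X|\geq m$, then $\kappa(\calL(X))\geq|X|/(2mM)$.
\end{prop}
\begin{proof}
Put $q=|X|/(2mM)$. For $q\leq1$ the claim says that $\calL(X)$ is non-empty, which is color-tameness. So let $q>1$, and assume the proposition for all shorter words.

Let $\calC$ be the full subcomplex of $\calD(X)$ spanned by the central cuts. We first note that
\begin{equation}\label{eq:short}
\kappa(\calC\cap\im f^*)\geq q\quad\text{for every }f\colon X\to Y\text{ with }|X|\leq M|Y|.
\end{equation}
Indeed, by Lemma \ref{lem:embed} this complex is isomorphic to $(f^*)^{-1}(\calC)$, a full subcomplex of $\calD(Y)$ containing all central cuts. Since $|Y|\geq2mq$, Proposition \ref{prop:split} gives $\kappa\geq2m(q-1)+1\geq q$. Taking $f=\id_X$, we see in particular that $\kappa(\calC)\geq q$.

Now form the poset $\calQ=\calC\sqcup\calL(X)$, where both parts keep their order and
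\[\sigma<[f]\iff\sigma\in\im f^*.\]
This relation is transitive because $\im f^*$ is a subcomplex which grows with $[f]$. We build up $\calQ$ from each of its two parts.

\vspace{2mm}
$\vartriangleright$ \emph{From $\calC$ to $\calQ$.} Give $[f\colon X\to Y]\in\calL(X)$ the Morse value $|X|-|Y|$. Its descending link is
\[(\calC\cap\im f^*)*I(f).\]
If $|X|\leq M|Y|$, the first factor has $\kappa\geq q$ by \eqref{eq:short}. Otherwise the second factor is contractible by Lemma \ref{lem:interval}. So \eqref{eq:join} and Lemma \ref{lem:morse} give $\kappa(\calQ)\geq q$.

\vspace{2mm}
$\vartriangleright$ \emph{From $\calL(X)$ to $\calQ$.} Give a splitting $\sigma\in\calC$ with pieces $X_0,\ldots,X_r$ the Morse value $r$. By Lemma \ref{lem:pieces}, its descending link is
\[\partial\sigma*\calL_\sigma\;\cong\;S^{r-2}*\calL(X_0)*\cdots*\calL(X_r).\]
The induction hypothesis applies to every piece of length at least $m$. These include $X_0$ and $X_r$, because the cuts of $\sigma$ are central. So there are at most $r-1$ other pieces, and each of them satisfies $|X_i|/(2mM)\leq1$. By \eqref{eq:join},
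\[\kappa(\partial\sigma*\calL_\sigma)\;\geq\;(r-1)+\sum_{i=0}^r\kappa(\calL(X_i))\;\geq\;\sum_{i=0}^r\frac{|X_i|}{2mM}\;=\;q.\]
Since $\kappa(\calQ)\geq q$, Lemma \ref{lem:morse} now gives $\kappa(\calL(X))\geq q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $s$ be finite and put $n=2mM(s+1)$. The degree is a Morse function for $(\calP,\calP_n)$. By \eqref{eq:link} and Proposition \ref{prop:link}, all its descending links have $\kappa\geq s+1$. As $\calP$ is contractible, Lemma \ref{lem:morse} shows that $\calP_n$ is $(s-1)$-connected. By Lemma \ref{lem:action} and Theorem \ref{thm:brown}, the group $\Gamma$ is of type $F_s$.
\end{proof}

\subsection{Applications}

The hypotheses of Theorem \ref{thm:main} are checked in \cite{Thu} for operads whose groups include $F$, $V$, Stein's groups, the groups $nV$, the braided group $BV$ and the ribbon group $RV$. The argument above therefore shows at once that all of these are of type $F_\infty$. For $BV$ and $RV$, the asphericity of configuration spaces and general position take the place of surgery on arcs.

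\begin{thebibliography}{99}

\bibitem{Bar} J. A. Barmak, \emph{On Quillen's Theorem A for posets}, J. Combin. Theory Ser. A \textbf{118} (2011), 2445--2453.

\bibitem{BB} M. Bestvina and N. Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. \textbf{129} (1997), 445--470.

\bibitem{Bro} K. S. Brown, \emph{Finiteness properties of groups}, J. Pure Appl. Algebra \textbf{44} (1987), 45--75.

\bibitem{BG} K. S. Brown and R. Geoghegan, \emph{An infinite-dimensional torsion-free $FP_\infty$ group}, Invent. Math. \textbf{77} (1984), 367--381.

\bibitem{BFMWZ} K.-U. Bux, M. G. Fluch, M. Marschler, S. Witzel and M. C. B. Zaremsky, \emph{The braided Thompson's groups are of type $F_\infty$}, J. Reine Angew. Math. \textbf{718} (2016), 59--101.

\bibitem{Del} P. Deligne, \emph{Les immeubles des groupes de tresses g\'en\'eralis\'es}, Invent. Math. \textbf{17} (1972), 273--302.

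\bibitem{FaN} E. Fadell and L. Neuwirth, \emph{Configuration spaces}, Math. Scand. \textbf{10} (1962), 111--118.

\bibitem{Far} D. S. Farley, \emph{Finiteness properties of generalized Thompson groups via expansion sets}, arXiv:2312.10211.

\bibitem{FH} D. S. Farley and B. Hughes, \emph{Finiteness properties of locally defined groups}, J. Comb. Algebra \textbf{8} (2024), 279--357.

\bibitem{FM} X. Fern\'andez and E. G. Minian, \emph{The cylinder of a relation and generalized versions of the Nerve Theorem}, arXiv:1801.07235.

\bibitem{FMWZ} M. G. Fluch, M. Marschler, S. Witzel and M. C. B. Zaremsky, \emph{The Brin--Thompson groups $sV$ are of type $F_\infty$}, Pacific J. Math. \textbf{266} (2013), 283--295.

\bibitem{FoN} R. Fox and L. Neuwirth, \emph{The braid groups}, Math. Scand. \textbf{10} (1962), 119--126.

\bibitem{GZ} P. Gabriel and M. Zisman, \emph{Calculus of fractions and homotopy theory}, Springer, 1967.

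\bibitem{GKRW} S. Galatius, A. Kupers and O. Randal-Williams, \emph{Cellular $E_k$-algebras}, arXiv:1805.07184.

\bibitem{Geo} R. Geoghegan, \emph{Topological methods in group theory}, Graduate Texts in Mathematics 243, Springer, 2008.

\bibitem{Hat} A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{KL} W. van der Kallen and E. Looijenga, \emph{Spherical complexes attached to symplectic lattices}, Geom. Dedicata \textbf{152} (2011), 197--211.

\bibitem{Li} X. Li, \emph{Left regular representations of Garside categories II. Finiteness properties of topological full groups}, arXiv:2110.04505.

\bibitem{Mil} J. Milnor, \emph{Construction of universal bundles, II}, Ann. of Math. (2) \textbf{63} (1956), 430--436.

\bibitem{Qui} D. Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. \textbf{28} (1978), 101--128.

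\bibitem{SW} R. Skipper and X. Wu, \emph{Finiteness properties for relatives of braided Higman--Thompson groups}, arXiv:2103.14589.

\bibitem{Spa} R. Spahn, \emph{Braided Brin--Thompson groups}, arXiv:2101.03462.

\bibitem{Ste} M. Stein, \emph{Groups of piecewise linear homeomorphisms}, Trans. Amer. Math. Soc. \textbf{332} (1992), 477--514.

\bibitem{Thu} W. Thumann, \emph{Operad groups and their finiteness properties}, Adv. Math. \textbf{307} (2017), 417--487; arXiv:1409.1085.

\bibitem{Wit} S. Witzel, \emph{Classifying spaces from Ore categories with Garside families}, Algebr. Geom. Topol. \textbf{19} (2019), 1477--1524.

\end{thebibliography}
\end{document}
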